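\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cadlag}{c\`adl\`ag}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\title{\Large Regularization of All Linear Path Properties of Cylindrical Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each one-dimensional projection of a cylindrical process has its paths in a given Borel linear space. We ask when the process, composed with an operator $S$, has a version all of whose projections have this property outside a single null set. We characterize the operators between separable Banach spaces for which this always happens: the vectors in the image of each compact set must be sums of a fixed number of dependent random vectors with a common law. If the target space has non-trivial type, these are exactly the radonifying operators. In particular, one Hilbert-Schmidt operator suffices on a Hilbert space, and no operator is needed on a nuclear Fr\'echet space. In general the condition is strictly stronger than being radonifying. We give applications to sample paths and to quadratic variation.
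\end{abstract}

\section{Introduction}

A cylindrical random variable attaches a real random variable to each test vector, in a linear way. The theorems of Minlos and Sazonov, and the regularization theorem of It\^o and Nawata \cite{IN}, tell when such an object comes from a random element of the dual space. On an infinite dimensional Banach space one must in general compose it first with an operator. The operators that always succeed are the subject of Schwartz's theory of radonifying maps (see \cite{Sch, Sch2}).

For a cylindrical process there is a second problem, that of passing path properties from the projections to the version. Mitoma \cite{Mit} solved it for continuous and \cadlag{} paths in the dual of a nuclear Fr\'echet space. Fonseca-Mora treated cylindrical processes in duals of more general spaces \cite{FM1, FM2}, as well as semimartingales and processes of finite variation \cite{FM3}. On Hilbert spaces, Badrikian and \"Ust\"unel \cite{BU} regularized cylindrical semimartingales with three Hilbert-Schmidt operators. Jakubowski, Kwapie\'n, Raynaud de Fitte and Rosi\'nski \cite{JKRR} showed that one is enough.

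Each of these results concerns a particular class of paths. They share one difficulty: the hypothesis allows a null set that depends on the test vector, and the conclusion does not. For instance, if $\{g_n\}$ are independent standard Gaussian variables, then $\sum_n g_nx_n$ converges almost surely for each $x\in\ell^2$, but almost surely it diverges for some $x \in \ell^2$. Two questions arise. Which path properties can be transferred? And is an operator that regularizes single random variables automatically able to transfer them?

In this paper we answer both questions for linear path properties. Call an operator $S:E\to F$ \emph{regularizing} if it transfers membership in every Borel linear space of paths (Definition \ref{defReg}). No topology is assumed on that space, so maximal inequalities are not available. Our main result (Theorem \ref{theoMain}) is that, for separable Banach spaces, $S$ is regularizing if and only if for every compact $K\subseteq E$ there are a probability measure $\nu$ on $F$ and $m\in\N$ such that each $x\in K$ satisfies
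\[
Sx=Z_1+\dots+Z_m\quad\text{a.s.}
\]
for some dependent random vectors $Z_i$ with law $\nu$. The measure $\nu$ plays the role of a Pietsch measure, and no approximation property is needed. The same condition also regularizes multilinear functionals.

We then identify the condition in concrete cases. A separable Fr\'echet space has a regularizing identity exactly when it is nuclear. If $F$ has non-trivial type, for example if it is uniformly convex, then every radonifying operator into $F$ is regularizing. However, there is a radonifying operator from $\ell^2$ into a reflexive space that is not regularizing.

We borrow several ideas. Testing a cylindrical process against a random vector goes back to Minlos and is the basis of Schwartz's duality theorem. Sums of identically distributed real variables that are constant are studied under the name of complete mixability \cite{WW}. That Cauchy variables can add up to different constants was found by Chen and Shepp \cite{CS} and made precise in \cite{PRWW}. The duality between sums of dependent vectors and Minkowski sums of large sets is central in the recent solution of Talagrand's convexity problem \cite{Song, HST}, although we use no result from those papers. Our counterexample is built on the quasi-linear function of Ribe \cite{Ribe} and of Kalton and Peck \cite{KP}.

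Section \ref{secPre} contains the definitions and a lemma on Cauchy vectors. We prove the main theorem in Section \ref{secMain} and specialize it in Section \ref{secSpec}. The counterexample is given in Section \ref{secCounter} and the applications in Section \ref{secApp}.

\section{Preliminaries}\label{secPre}

\subsection{Spaces and Operators}

All vector spaces are real. We write $E'$ for the dual of $E$, $f[x]$ for the pairing, and $B_E$ for the closed unit ball of a Banach space. A Banach space $F$ has \emph{non-trivial type} if there are $p\in(1,2]$ and $C$ such that $\Exp\|\sum_j\xi_j\|^p\le C\sum_j\Exp\|\xi_j\|^p$ for all finite families of independent centered $F$-valued random variables.

If $S:E\to F$ is an operator between Banach spaces, its adjoint $S'$ is \emph{absolutely summing} if for some $c$ and all finite families $\{f_j\}\subseteq F'$,
\begin{equation}\label{eqSumming}
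\sum_j\|S'f_j\|\le c\sup_{y\in B_F}\sum_j|f_j[y]|.
\end{equation}
Between Hilbert spaces this means that $S$ is Hilbert-Schmidt (see \cite{DJT}).

We use three facts about Polish spaces (see \cite{Kec}, Sections 15, 18 and 21). Injective Borel images of Borel sets are Borel (Lusin-Souslin). Analytic and coanalytic sets are universally measurable. An analytic subset of a product admits a universally measurable selection over its projection (Jankov-von Neumann).

\subsection{Cylindrical Processes and Their Versions}

Let $(\Omega,\mathcal F,\Prob)$ be a complete probability space, and let $L^0$ be its space of real random variables with the topology of convergence in probability. Let $E,F$ be separable Fr\'echet spaces and let $S:E\to F$ be linear and continuous.

A \emph{cylindrical process of order $d$} on $F$ is a family $X=\{X_t\}_{t\in T}$ of continuous $d$-linear maps $X_t:F^d\to L^0$. If the order is not mentioned it is $1$. Note that continuity in probability is part of the definition. For $x=(x_1,\dots,x_d)\in E^d$ we put $Sx=(Sx_1,\dots,Sx_d)$. A \emph{version} of $X\circ S$ is a family of continuous $d$-linear forms $Y_t(\omega)$ on $E^d$ such that $Y_t[x]=X_t(Sx)$ a.s.\ for each $t$ and $x$. For $d=1$ it is an $E'$-valued process. By separability, two versions agree a.s.\ at each $t$.

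Until Section \ref{secApp} the set $T$ is countable, and $X(y)=\{X_t(y)\}_{t\in T}$ is a random element of the Polish space $\R^T$. Continuous or \cadlag{} paths are covered by restricting them to rational times.

\begin{defi}\label{defReg}
The operator $S$ is \emph{radonifying} if $X\circ S$ has a version for every continuous linear $X:F\to L^0$, on any probability space. It is \emph{regularizing} if the following holds for every countable $T$, every Borel linear subspace $V\subseteq\R^T$ and every cylindrical process $X$ on $F$. If
\begin{equation}\label{eqHyp}
\Prob(X(y)\in V)=1\quad\text{for each } y,
\end{equation}
then $X\circ S$ has a version $Y$ such that
\begin{equation}\label{eqConc}
\Prob(Y[x]\in V\text{ for all }x)=1.
\end{equation}
\end{defi}

A regularizing operator is radonifying, as one sees by taking $V=\R^T$ with $T$ a single point.

\subsection{Mixable Sets}

\begin{defi}
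Let $\nu$ be a Borel probability measure on $F$ and let $m\in\N$. For $y\in F$, let $\Gamma(y)$ be the set of probability measures on $F^m$ that have all marginals equal to $\nu$ and are concentrated on $\{z:z_1+\dots+z_m=y\}$. The pair $(\nu,m)$ \emph{mixes} a set $L\subseteq F$ if $\Gamma(y)\neq\emptyset$ for every $y\in L$. A set is \emph{mixable} if some pair mixes it.
\end{defi}

Subsets and continuous linear images of mixable sets are mixable. If $\nu$ has a mean, it can mix at most one point, so heavy tails are necessary. The next lemma supplies them. It rests on the fact that a skewed $1$-stable law is not strictly stable.

\begin{lemm}\label{lemCauchy}
Let $F$ be a separable Banach space of non-trivial type and let $\sigma$ be a probability measure on $B_F$. There is a probability measure $\nu$ on $F$ with characteristic function $\exp(-\frac{\pi}{\log 4}\int|f[y]|\,\sigma(dy))$, and $(\nu,4)$ mixes the set
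\[
Z(\sigma)=\Big\{\int g(y)\,y\,\sigma(dy):\ g\text{ Borel},\ |g|\le1\Big\}.
\]
\end{lemm}
\begin{proof}
Let $b=\int g(y)\,y\,\sigma(dy)$. Let $\sigma_g$ be the law of $\varepsilon U$, where $U$ has law $\sigma$ and $\varepsilon$ is a random sign with $\Exp(\varepsilon|U)=g(U)$. Then $\sigma_g$ has mean $b$, and $\int|f|\,d\sigma_g=\int|f|\,d\sigma$ for $f\in F'$.

Let $N$ be a Poisson measure on $(0,\infty)\times B_F$ with intensity $r^{-2}dr\,\sigma_g(dy)$, and let $\widetilde N$ be its compensated version. Put
\[
P=\int_{r\le1}ry\,d\widetilde N+\int_{r>1}ry\,dN .
\]
The second integral is a finite sum. The first exists in $L^p(\Omega;F)$, where $p\in(1,2]$ is a type of $F$. Indeed, the type inequality bounds the $p$-th moment of the integral of a simple function by a constant times the integral of the $p$-th power of its norm, and $\int_0^1r^{p-2}dr<\infty$. We have $\Exp e^{if[P]}=e^{\Psi(f)}$, where
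\[
\Psi(f)=\iint\big(e^{irf[y]}-1-irf[y]\mathbf 1_{r\le1}\big)\,r^{-2}dr\,\sigma_g(dy).
\]
The substitution $r=2s$ gives the first of the identities
\[
2\Psi(f/2)=\Psi(f)+i f[b]\log2,\qquad \Psi(f)+\Psi(-f)=-\pi\int|f|\,d\sigma ,
\]
and the second follows from $\int_0^\infty(1-\cos ur)r^{-2}dr=\pi|u|/2$.

Let $P_1,P_2,P_3$ be independent copies of $P$. By the first identity, $P_4=\frac12(P_1+P_2)-b\log2$ is another copy of $P$, and it is independent of $P_3$. Now
\[
(P_1-P_3)+(P_2-P_3)+(P_3-P_4)+(P_3-P_4)=b\log4 .
\]
By the second identity, each of the four terms has law $\nu$ after division by $\log 4$.
\end{proof}

Throughout, $\theta$ denotes a real symmetric Cauchy variable with scale $\pi/\log4$. Taking $F=\R$ and $\sigma=\delta_1$ we obtain:
\begin{equation}\label{eqScalar}
\text{every }\lambda\in[-1,1]\text{ is a sum of four random variables distributed as }\theta.
\end{equation}
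This scalar case also follows from the sharper result in \cite{PRWW}.

\section{The Regularization Theorem for Linear Path Properties}\label{secMain}

\begin{assu}
In this section $E$ and $F$ are separable Fr\'echet spaces and $S:E\to F$ is linear and continuous.
\end{assu}

\begin{theo}[Regularization Theorem]\label{theoMain}
Consider the following statements:
\begin{enumerate}
\item[(1)] $S(K)$ is mixable for every compact $K\subseteq E$.
\item[(2)] For every $d\in\N$, every countable $T$, every coanalytic $V\subseteq\R^T$ that is closed under addition, and every cylindrical process $X$ of order $d$ on $F$ satisfying \eqref{eqHyp}, there is a version $Y$ of $X\circ S$ satisfying \eqref{eqConc}.
\item[(3)] $S$ is regularizing.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $E$ and $F$ are Banach spaces, the three statements are equivalent.
\end{theo}

The implication $(2)\Rightarrow(3)$ is trivial. The main step for $(1)\Rightarrow(2)$ is a representation of the version that holds for all test vectors at once.

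A continuous $d$-linear map $X:F^d\to L^0$ has a jointly measurable modification, that is, a measurable $h:\Omega\times F^d\to\R$ with $h(\cdot,y)=X(y)$ a.s.\ for each $y$. To obtain it, let $\tau_n(y)$ be the first point $y'$ of a fixed dense sequence with $\Exp(1\wedge|X(y)-X(y')|)<2^{-n}$. Then put $h(\cdot,y)=\lim_nX(\tau_n(y))$ where the limit exists, and $0$ elsewhere.

For $z=(z^1,\dots,z^d)\in(F^m)^d$ and $i\in\{1,\dots,m\}^d$ we write $z_i=(z^1_{i_1},\dots,z^d_{i_d})\in F^d$.

\begin{prop}\label{propRep}
Assume (1), and let $X:F^d\to L^0$ be continuous and $d$-linear. Then $X\circ S$ has a version $Y$. Moreover, let $K\subseteq E$ be any set such that $S(K)$ is mixed by a pair $(\nu,m)$. Then, for all $\omega$ outside a single null set, for all $x\in K^d$ and all $\pi_j\in\Gamma(Sx_j)$,
\begin{equation}\label{eqRep}
Y(\omega)[x]=\sum_{i\in\{1,\dots,m\}^d}h(\omega,z_i)\quad\text{for }\pi_1\otimes\dots\otimes\pi_d\text{-a.e. }z .
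\end{equation}
\end{prop}
\begin{proof}
Write $\pi=\pi_1\otimes\dots\otimes\pi_d$. Under $\pi$, each $z_i$ has law $\nu^{\otimes d}$. For \emph{fixed} $x$ and $\pi$, multilinearity and Fubini's theorem show that for a.e.\ $\omega$,
\begin{equation}\label{eqFixed}
h(\omega,Sx)=\sum_i h(\omega,z_i)\quad\text{for }\pi\text{-a.e. }z .
\end{equation}

\textbf{Step 1: existence of $Y$.} Let $D$ be a countable dense $\Q$-linear subspace of $E$. Let $\{U_k\}$ be a decreasing base of open, absolutely convex neighborhoods of zero. Almost surely, $g(\omega,x)=h(\omega,Sx)$ is $\Q$-multilinear on $D^d$. Put
\[
\xi=\lim_{k\to\infty}\ \sup_{x\in(D\cap U_k)^d}1\wedge|g(\cdot,x)| .
\]
As $k^{-1}U_k$ is a neighborhood of zero, there are finite sets $K_k\subseteq D\cap U_k$ such that
\[
\eta_k=\max_{x\in K_k^d}1\wedge|g(\cdot,x/k)|\quad\text{satisfies}\quad\Exp\eta_k\ge\Exp\xi-1/k .
\]
The set $\{0\}\cup\bigcup_kK_k$ is compact, so its image is mixed by some $(\nu_0,m_0)$. We apply \eqref{eqFixed} to the finitely many points of $K_k^d$ and integrate in $z$. This gives
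\[
\eta_k\le m_0^d\int1\wedge\big(k^{-d}|h(\cdot,y)|\big)\,\nu_0^{\otimes d}(dy)\quad\text{a.s.}
\]
The expectation of the right-hand side tends to zero, so $\xi=0$ a.s.

Thus, for a.e.\ $\omega$, the form $g(\omega,\cdot)$ is bounded on some $(D\cap U_k)^d$. It therefore extends to a continuous $d$-linear form $Y(\omega)$ on $E^d$. We put $Y(\omega)=0$ for the remaining $\omega$. By the continuity of $X$, the map $Y$ is a version of $X\circ S$.

\textbf{Step 2: one null set.} Let $\Pi$ be the set of all $(x,\pi_1,\dots,\pi_d)$ as in the statement. With the weak topology on measures it is separable and metrizable. For fixed $\omega$, define on $\Pi$
\[
\Delta_\omega(x,\pi_1,\dots,\pi_d)=\int1\wedge\Big|Y(\omega)[x]-\sum_ih(\omega,z_i)\Big|\,\pi(dz).
\]
If $h(\omega,\cdot)$ is replaced here by a continuous function $u$, the resulting function on $\Pi$ is continuous. Since every $z_i$ has the same law $\nu^{\otimes d}$ throughout $\Pi$, the replacement changes $\Delta_\omega$ by at most
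\[
m^d\int1\wedge|h(\omega,y)-u(y)|\,\nu^{\otimes d}(dy),
\]
uniformly on $\Pi$. This can be made arbitrarily small, so $\Delta_\omega$ is continuous. By \eqref{eqFixed}, for a.e.\ $\omega$ it vanishes on a countable dense subset of $\Pi$. Hence it vanishes identically.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Apply Proposition \ref{propRep} to each $X_t$, and put $h=\{h_t\}_{t\in T}$ and $Y=\{Y_t\}_{t\in T}$. Let $K$ be compact and let $(\nu,m)$ mix $S(K)$. The set $V$ is universally measurable, so \eqref{eqHyp} and Fubini's theorem give, for a.e.\ $\omega$,
\begin{equation}\label{eqFubini}
h(\omega,y)\in V\quad\text{for }\nu^{\otimes d}\text{-a.e. }y .
\end{equation}
By \eqref{eqRep}, for a.e.\ $\omega$ and every $x\in K^d$, the path $Y(\omega)[x]$ is a sum of $m^d$ elements of $V$. Therefore
\begin{equation}\label{eqCompact}
\Prob\big(Y[x]\in V\text{ for all }x\in K^d\big)=1\quad\text{for each compact }K .
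\end{equation}

It remains to pass from compact sets to $E$. Let $\mathcal M$ be the set of $T$-indexed families of continuous $d$-linear forms on $E^d$. Restriction to $D^d$ identifies it with a Borel subset of $\R^{T\times D^d}$, and evaluation $\mathcal M\times E^d\to\R^T$ is Borel. So the set $\{(M,x):M[x]\notin V\}$ is analytic. By the Jankov-von Neumann theorem, $B=\{\omega:Y(\omega)[x]\notin V\text{ for some }x\}$ is an event, and there is a measurable $x^*:B\to E^d$ with $Y(\omega)[x^*(\omega)]\notin V$.

The law of $x^*$ is tight. If $\Prob(B)>0$, then $x^*\in K^d$ with positive probability for some compact $K$, which contradicts \eqref{eqCompact}.
\end{proof}

We turn to $(3)\Rightarrow(1)$, and assume that $E$ and $F$ are Banach spaces. We divide the argument into three lemmas. For $A\subseteq F$ let
\[
A^{(n)}=\Big\{\sum_{i=1}^n\lambda_ia_i:\ |\lambda_i|\le1,\ a_i\in A\cup\{0\}\Big\}.
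\]

\begin{lemm}\label{lemSets}
If $S$ is regularizing, there is $n\in\N$ with the following property. For every finite $K\subseteq B_E$ and $\epsilon>0$ there is a finitely supported probability measure $\sigma$ on $B_F$ such that
\begin{equation}\label{eqSets}
\dist(Sx,A^{(n)})<\epsilon\quad\text{whenever }x\in K,\ A\subseteq B_F,\ \sigma(A)>1-2^{-n}.
\end{equation}
\end{lemm}
\begin{proof}
Suppose that the property fails for every $n$, with witnesses $K_n$ and $\epsilon_n$. We construct a process that $S$ does not regularize.

\textbf{Step 1: random sets.} Let $G$ be a countable dense subset of $B_F$, and put
\[
\mathcal A_n=\{A\subseteq G:\ \dist(Sx,A^{(n)})\ge\epsilon_n\text{ for some }x\in K_n\}.
\]
This family is closed in the compact space $\{0,1\}^G$, and it contains all subsets of its members. Let $G_0\subseteq G$ be finite. By assumption, every probability measure on $G_0$ gives mass more than $1-2^{-n}$ to some member of $\mathcal A_n$ contained in $G_0$. The minimax theorem for finite games yields a probability measure on $\mathcal A_n$ under which each point of $G_0$ lies in $A$ with probability at least $1-2^{-n}$.

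Let $P_n$ be a weak limit point of these measures as $G_0$ increases to $G$. Then $P_n(y\in A)\ge1-2^{-n}$ for all $y\in G$. If $y_j\to y$ and $y_j\in A$ infinitely often, then $y\in\overline A$. Hence
\begin{equation}\label{eqCover}
P_n(y\in\overline A)\ge1-2^{-n},\quad\forall\,y\in B_F .
\end{equation}

\textbf{Step 2: a random subspace.} Let $\Omega=\prod_n\mathcal A_n$, with the completed product measure. For $\omega=(A_n)_n$ put
\[
C_m(\omega)=\bigcap_{n\ge m}\overline{A_n^{(m)}},\qquad W(\omega)=\bigcup_{m}C_m(\omega).
\]
The sets $C_m$ are closed, balanced and increasing, and $C_m+C_l\subseteq C_{m+l}$. So $W(\omega)$ is a linear subspace. The set $\{(\omega,y):y\in W(\omega)\}$ is Borel, because $\dist(y,A^{(m)})$ is upper semicontinuous in $(A,y)$. By \eqref{eqCover} and the Borel-Cantelli lemma, each fixed $y\in F$ lies in $W(\omega)$ almost surely.

On the other hand, $S(E)\not\subseteq W(\omega)$ for every $\omega$. Otherwise, by Baire's theorem, some $S^{-1}(C_m)$ has an interior point. Then $S^{-1}(C_{2m})$ contains $k^{-1}B_E$ for some $k\in\N$. With $n=2km$ we get $S(B_E)\subseteq C_n\subseteq\overline{A_n^{(n)}}$, which contradicts $A_n\in\mathcal A_n$.

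\textbf{Step 3: a fixed space of paths.} Choose a continuous injection $r:\Omega\to[1,2]$ and a sequence $\{f_j\}\subseteq F'$ that separates points. Let $T=\N\times\N$ and
\[
J(\omega,y)=\{r(\omega)^kf_j[y]\}_{(k,j)\in T},\qquad V=\operatorname{span}\{J(\omega,y):\omega\in\Omega,\ y\in W(\omega)\}.
\]
By Vandermonde's determinant, if $\omega_1,\dots,\omega_l$ are distinct and $\sum_iJ(\omega_i,y_i)=0$, then all $y_i=0$. So each nonzero element of $V$ is uniquely of the form $\sum_{i\le l}J(\omega_i,y_i)$ with $r(\omega_1)<\dots<r(\omega_l)$ and $y_i\in W(\omega_i)\setminus\{0\}$. The Lusin-Souslin theorem shows that $V$ is Borel. Also, $J(\omega,y)\in V$ if and only if $y\in W(\omega)$.

The cylindrical process $X(y)=J(\cdot,y)$ therefore satisfies \eqref{eqHyp}. Every version of $X\circ S$ agrees a.s.\ with $x\mapsto J(\cdot,Sx)$, and this violates \eqref{eqConc} by Step 2.
\end{proof}

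\begin{lemm}\label{lemMatch}
If \eqref{eqSets} holds, then for each $x\in K$ there are finitely valued random elements $\lambda_i\in[-1,1]$ and $Z_i,e_x\in F$ such that
\[
Sx=\sum_{i=1}^n\lambda_iZ_i+e_x,\qquad\|e_x\|<\epsilon,\qquad\operatorname{law}(Z_i)\le n2^n\sigma .
\]
\end{lemm}
\begin{proof}
Let $H$ be the set of $n$-tuples $(y_i)$ in the support of $\sigma$ for which $\|Sx-\sum_i\lambda_iy_i\|<\epsilon$ for some $\lambda\in[-1,1]^n$. Fix one such $\lambda$ for each tuple. Among the non-negative measures $\kappa$ on $H$ whose marginals satisfy $\sum_i\kappa_i\le\sigma$, take one of maximal mass. Let $A$ be the set of points $y$ with $\sum_i\kappa_i(y)<\sigma(y)$.

By maximality, no tuple of $H$ lies in $A^n$. So \eqref{eqSets} forces $\sigma(A)\le1-2^{-n}$. It follows that $n\kappa(H)\ge\sigma(A^c)\ge2^{-n}$. Now let $(Z_1,\dots,Z_n)$ have law $\kappa/\kappa(H)$.
\end{proof}

\begin{lemm}\label{lemFinite}
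If $S$ is regularizing, there is $m\in\N$ such that for every finite $K\subseteq B_E$ the set $S(K)$ is mixed by a pair $(\mu,m)$ with $\int\|y\|^{1/2}\mu(dy)\le\Exp|\theta|^{1/2}$.
\end{lemm}
\begin{proof}
Take $n$ from Lemma \ref{lemSets}, let $\epsilon=|K|^{-2}$, and use Lemma \ref{lemMatch}. Let $\mu_1$ be the law of $\theta Z$, where $Z$ has law $\sigma$. Let $\mu_2$ be the law of $\sum_{x'\in K}\theta_{x'}e_{x'}$, where the $\theta_{x'}$ are copies of $\theta$. In both definitions all the variables are taken independent. The measure $\mu=\frac12(\mu_1+\mu_2)$ is symmetric and satisfies the moment bound.

Fix $x\in K$. Conditionally on $(\lambda_i,Z_i)$, split $\lambda_i$ by \eqref{eqScalar}. This writes $\lambda_iZ_i$ as a sum of four vectors whose laws are symmetric and bounded by $n2^n\mu_1$. Next, adjoin independent copies of the $e_{x'}$ with $x'\ne x$, and write $e_x=\sum_{x'}\mathbf 1_{x'=x}\,e_{x'}$. Splitting the coefficients independently by \eqref{eqScalar} writes $e_x$ as a sum of four vectors with law $\mu_2$. Altogether, $Sx$ is a sum of $4(n+1)$ vectors whose laws are symmetric and bounded by $C\mu$, where $C=n2^{n+1}+1$ is odd.

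Let $R$ be one of these vectors and let $\rho$ be its law. Then $\mu=C^{-1}\rho+(1-C^{-1})\rho'$ for a symmetric probability measure $\rho'$. Let $R'$ have law $\rho'$, and apply an independent uniform permutation to the list
\[
R,\ R',\ -R',\ \dots,\ R',\ -R'
\]
of length $C$. Each entry of the permuted list has law $\mu$, and the entries add up to $R$. So $m=4(n+1)C$ has the required property.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
By scaling, let $K\subseteq B_E$ be compact. Put $p_0(x)=0$. For $k\ge1$, let $p_k(x)$ be a point of a fixed finite $4^{-k}$-net of $K$, contained in $K$, at distance at most $4^{-k}$ from $x$. Taking the differences $p_{k+1}(x)-p_k(x)$, we find finite sets $K_k\subseteq B_E$ such that every $x\in K$ has the form
\begin{equation}\label{eqSeries}
x=\sum_{k\ge0}2\cdot4^{-k}x_k,\qquad x_k\in K_k .
\end{equation}
Let $(\mu_k,m)$ mix $S(K_k)$ as in Lemma \ref{lemFinite}, and write $Sx_k=\sum_{i\le m}Z_i^k$ independently for different $k$. The series $Z_i=\sum_k2\cdot4^{-k}Z_i^k$ converges absolutely a.s., since $\sum_k\Exp\|4^{-k}Z_i^k\|^{1/2}<\infty$. Its law depends neither on $i$ nor on $x$, and $\sum_iZ_i=Sx$.
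\end{proof}

\section{Regularization in Nuclear Spaces and in Spaces of Non-Trivial Type}\label{secSpec}

For most of the Banach spaces used in stochastic analysis, the condition of Theorem \ref{theoMain} reduces to a classical one.

\begin{theo}\label{theoType}
Let $S:E\to F$ be an operator between separable Banach spaces, where $F$ has non-trivial type. The following are equivalent:
\begin{enumerate}
\item[(1)] $S$ is regularizing.
\item[(2)] $S$ is radonifying.
\item[(3)] $S'$ is absolutely summing.
\end{enumerate}
If they hold and $F$ is reflexive, then $S(B_E)$ is mixable. In particular, an operator between separable Hilbert spaces is regularizing if and only if it is Hilbert-Schmidt.
\end{theo}

The equivalence of (2) and (3) belongs to the classical theory (see \cite{Sch2}). The new assertion is that they imply (1).

\begin{proof}
We have seen that $(1)\Rightarrow(2)$.

$(2)\Rightarrow(3)$: Otherwise there are $f_j\in F'$ with $\sum_j|f_j[y]|\le\|y\|$ for all $y$, such that $a_j=\|S'f_j\|>0$ and $\sum_ja_j=\infty$. Put $p_j=a_j/(a_1+\dots+a_j)$. Then $\sum_jp_j=\infty$ and $a_j/p_j\to\infty$. Let $\xi_j$ be independent and symmetric, with $|\xi_j|=1/p_j$ with probability $p_j$ and $\xi_j=0$ otherwise. Then $X(y)=\sum_j\xi_jf_j[y]$ satisfies $\Exp|X(y)|\le\|y\|$.

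Let $Y$ be a version of $X\circ S$. We use L\'evy's inequality for the largest summand (\cite{LT}, Proposition 2.3), applied to finite subsets increasing to a dense subset of $B_E$. It gives
\[
\Prob\big(\sup_j|\xi_j|a_j>u\big)\le2\,\Prob(\|Y\|>u),\quad\forall\,u>0.
\]
The left-hand side equals $1$ by the Borel-Cantelli lemma, a contradiction.

$(3)\Rightarrow(1)$: Let $c$ satisfy \eqref{eqSumming} and let $K\subseteq B_E$ be finite. The point $(Sx)_{x\in K}\in F^K$ lies in the closed convex hull of
\[
\{(\lambda_xy)_{x\in K}:\ y\in B_F,\ |\lambda_x|\le c\}.
\]
Indeed, a separating functional $(f_x)_{x \in K}$ would satisfy $\sum_xf_x[Sx]>c\sup_{y\in B_F}\sum_x|f_x[y]|$, contrary to \eqref{eqSumming}. Approximate this point by a convex combination, within $1/|K|$ in each coordinate, and treat the $|K|$ errors as additional vectors. We obtain finitely many $y_j\in F$ with
\[
\sum_j\|y_j\|\le c+1,\qquad S(K)\subseteq\Big\{\sum_j\lambda_jy_j:|\lambda_j|\le1\Big\}.
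\]
By \eqref{eqSeries}, the same inclusion holds for each compact $K$, with a sequence satisfying $\sum_j\|y_j\|<\infty$. The set on the right is then a multiple of $Z(\sigma)$, where $\sigma$ has atoms at $y_j/\|y_j\|$ with masses proportional to $\|y_j\|$. Lemma \ref{lemCauchy} and Theorem \ref{theoMain} give (1).

If $F$ is reflexive, Pietsch's domination theorem (\cite{DJT}, Theorem 2.12) gives a probability measure $\sigma$ on $B_F$ with $\|S'f\|\le c\int|f[y]|\,\sigma(dy)$ for all $f\in F'$. The Hahn-Banach theorem in $L^1(\sigma)$ then shows that $S(B_E)\subseteq cZ(\sigma)$, which is mixable.
\end{proof}

\begin{theo}\label{theoNuclear}
The identity of a separable Fr\'echet space $\Phi$ is regularizing if and only if $\Phi$ is nuclear. In that case it satisfies statement (2) of Theorem \ref{theoMain}.
\end{theo}
\begin{proof}
Let $\Phi$ be nuclear and let $K$ be compact. A nuclear Fr\'echet space is dual nuclear (\cite{Pie}, Chapter 4). Hence there are closed, bounded, absolutely convex sets $K\subseteq A\subseteq B\subseteq C$ such that the inclusions $\Phi_A\to\Phi_B\to\Phi_C$ between the Banach spaces they span are nuclear.

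The first inclusion gives $K\subseteq\{\sum_j\lambda_jy_j:|\lambda_j|\le1\}$ with $\sum_j\|y_j\|_{\Phi_B}<\infty$. The second factors through $\ell^2$. So $K$ is contained in a continuous linear image of a set $Z(\sigma)\subseteq\ell^2$. It is mixable by Lemma \ref{lemCauchy}, and Theorem \ref{theoMain} applies.

Conversely, suppose that the identity is radonifying. The dual $\Phi'$ is a countable union of weak$^*$ compact metrizable sets, so every continuous cylindrical probability measure on $\Phi'$ is weak$^*$ Radon. For a Fr\'echet space this implies nuclearity, by the converse of Minlos' theorem (see \cite{OT}).
\end{proof}

\begin{rema}\label{remLF}
The implication from \eqref{eqHyp} to \eqref{eqConc}, with $d=1$ and $S$ the identity, extends to countable strict inductive limits of nuclear Fr\'echet spaces, such as $\mathcal D(\R^n)$. One applies Theorem \ref{theoNuclear} on each step. The resulting versions are a.s.\ compatible, and a linear form that is continuous on each step is continuous.
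\end{rema}

\begin{exam}
Let $S:c_0\to\ell^1$ be diagonal, with summable entries $a_j>0$, and let $\theta_j$ be independent copies of $\theta$. By the three series theorem, $\sum_ja_j|\theta_j|<\infty$ a.s.\ if and only if $\sum_ja_j|\log a_j|<\infty$. In that case \eqref{eqScalar}, applied in each coordinate, mixes $S(B_{c_0})$. Otherwise $X(y)=\sum_j\theta_jy_j$ shows that $S$ is not radonifying. Thus Schwartz's $\ell\log\ell$ condition for radonification (see \cite{Sch2}) also characterizes regularization.
\end{exam}

We close the section by comparing these results with earlier ones. For the space of continuous or \cadlag{} paths, Theorem \ref{theoNuclear} gives back Mitoma's theorem and its Fr\'echet case in \cite{FM1} (see Corollary \ref{coroNuclear}). The Hilbert case of Theorem \ref{theoType} gives back the existence of such versions under one Hilbert-Schmidt operator \cite{JKRR, FM2} (see Corollary \ref{coroNorm}). The semimartingale property is not a property of individual paths, and we make no claim about it.

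Theorem 3.2 of \cite{FM1} (arXiv version) is stated for all nuclear spaces, assuming only that the $X_t$ are equicontinuous. Some additional hypothesis on the space is needed there, as the following example shows. Let $\Phi$ be the space of finitely supported sequences, with the topology of $\R^\N$. Let $U_n$ be independent and uniform on $[0,1]$, and put
\[
X_t(\phi)=\sum_n\phi_n\,(2^{-n}-|t-U_n|)^+ .
\]
Each projection is continuous. The family $\{X_t\}$ is equicontinuous, since for each $t$ all terms with $n>N$ vanish with probability at least $1-2^{1-N}$. But by Baire's theorem there is a.s.\ a time $t \in [0,1]$ at which $X_t(e_n)\neq0$ for infinitely many $n$. Elements of $\Phi'$ are finitely supported, so there is no continuous $\Phi'$-valued version.

\section{A Radonifying Operator That Is Not Regularizing}\label{secCounter}

The assumption on type cannot be removed from Theorem \ref{theoType}.

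\begin{theo}\label{theoCounter}
There are a separable reflexive Banach space $F$ and a radonifying operator $S:\ell^2\to F$ that is not regularizing.
\end{theo}

We write $|\cdot|$ for the Euclidean norm, and first construct finite dimensional blocks.

\begin{lemm}\label{lemBlock}
Let $n$ be large, $N=n^7$ and $\eta=n^{-1/3}$. There are $u_1,\dots,u_N\in\{-1,1\}^n$ such that $|\langle u_i,u_j\rangle|\le\eta n$ for $i\ne j$ and, for all $f\in\R^n$,
\begin{equation}\label{eqMoments}
\frac1N\sum_i\langle u_i,f\rangle^2\ge\frac12|f|^2,\qquad\frac1N\sum_i\langle u_i,f\rangle^4\le4|f|^4 .
\end{equation}
\end{lemm}
\begin{proof}
Choose the $u_i$ independently and uniformly. By Hoeffding's inequality, the first property fails with probability at most $2N^2e^{-n^{1/3}/2}$. Similarly, outside an event of probability at most $8n^4e^{-n/2}$, every product of one to four distinct coordinates has empirical mean at most $n^{-3}$ in absolute value. In that case, for $k=2,4$, the empirical mean of $\langle u,f\rangle^k$ differs from its expectation by at most $n^{-3}\|f\|_1^k\le n^{-1}|f|^k$. The expectations are $|f|^2$ and at most $3|f|^4$.
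\end{proof}

Let $F_n$ be $\R^n$ with the norm $\|z\|=\min\{\|a\|_1:z=\sum_ia_iu_i\}$. Its dual norm is $\max_i|\langle u_i,f\rangle|\ge|f|/\sqrt2$, so $\|z\|\le\sqrt2|z|$. Let $e_1,\dots,e_n$ be the standard basis.

\begin{lemm}\label{lemRibe}
For each $m$ there is a constant $c_m$, independent of $n$, with the following property. If $0<w\le1$ and $(\nu,m)$ mixes $\{we_1,\dots,we_n\}\subseteq F_n$, with $\nu(\|z\|>1)<\frac1{2m}$, then $w\log n\le c_m$.
\end{lemm}
\begin{proof}
Let $a(z)\in\R^N$ be a Borel choice of coefficients with $z=\sum_ia_i(z)u_i$ and $\|a(z)\|_1=\|z\|$. Put $L=\log(1/\eta)$ and $\rho(t)=t\log^+(|t|/\eta)$. For $s\le n$ define
\[
R_s(a)=\sum_iu_i(s)\rho(a_i),\qquad Q_s(z)=L\,z(s)-R_s(a(z)).
\]
If $\|z\|\le1$ and $a=a(z)$, then $Q_s(z)=\sum_iu_i(s)b_i$ with $b_i=a_i\min(L,\log(1/|a_i|))$. Hence
\[
\frac1n\sum_sQ_s(z)^2\le\sum_ib_i^2+\eta\Big(\sum_i|b_i|\Big)^2\le\sum_i|a_i|+\eta L^2\le2,
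\]
where we used $t\log^2t\le1$ on $(0,1]$.

So there is $s$ with $\int_{\|z\|\le1}Q_s^2\,d\nu\le2$. By Chebyshev's inequality, the set $A=\{z: \|z\|\le1,\ |Q_s(z)|\le2\sqrt m\}$ has measure greater than $1-1/m$. As $\Gamma(we_s)\neq\emptyset$, there are $z_1,\dots,z_m\in A$ with $\sum_jz_j=we_s$.

Let $a=\sum_ja(z_j)$. Then $\|a\|_1\le m$ and $\sum_ia_iu_i=we_s$. Taking the inner product with $u_i$ gives $n|a_i|\le1+\eta nm$, so $|a_i|\le(m+1)\eta$. Therefore
\[
|R_s(a)|\le m\log(m+1).
\]
Next, for $|t|\le\tau$ we have $|\rho(t)-t\log^+(\tau/\eta)|\le|t|\log(\tau/|t|)\le\tau$. Applying this with $\tau=\sum_j|t_j|$, to each $t_j$ and to their sum, gives
\[
\Big|\rho\Big(\sum_jt_j\Big)-\sum_j\rho(t_j)\Big|\le(m+1)\sum_j|t_j|.
\]
Consequently $|R_s(a)-\sum_jR_s(a(z_j))|\le m(m+1)$. We conclude that
\[
Lw=\sum_jQ_s(z_j)+\sum_jR_s(a(z_j))\le2m^{3/2}+m\log(m+1)+m(m+1).
\]
Since $L=\frac13\log n$, the lemma follows.
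\end{proof}

\begin{proof}[Proof of Theorem \ref{theoCounter}]
Choose large integers $n_k$ with $4^{-k}\log n_k\to\infty$. Let $F$ be the $\ell^2$-sum of the spaces $F_{n_k}$, and let $E=\ell^2$ be the $\ell^2$-sum of the Euclidean spaces $\R^{n_k}$. Let $S$ be $2^{-k}$ times the identity on the $k$-th block, whose basis we denote by $\{e_{k,s}\}_s$.

\textbf{Step 1: $S$ is not regularizing.} The set $K=\{0\}\cup\{2^{-k}e_{k,s}\}_{k,s}$ is compact. Suppose that $(\nu,m)$ mixes $S(K)$, and choose $M\ge1$ with $\nu(\|y\|>M)<\frac1{2m}$. Project onto the $k$-th block and divide by $M$. Lemma \ref{lemRibe} gives $4^{-k}\log n_k\le Mc_m$ for all $k$, which is false. By Theorem \ref{theoMain}, $S$ is not regularizing.

\textbf{Step 2: $S$ is radonifying.} Let $X:F\to L^0$ be linear and continuous. Put $\xi_k=\{X(e_{k,s})\}_s\in\R^{n_k}$ and $v_l^2=\sum_{k\le l}4^{-k}|\xi_k|^2$. On an auxiliary probability space, let
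\[
Z=\sum_{k\le l}2^{-k}\varepsilon_ku^{(k)}\in B_F .
\]
Here the $\varepsilon_k$ are symmetric signs, $u^{(k)}$ is uniform among the vectors of Lemma \ref{lemBlock} in the $k$-th block, and all these variables are independent.

For fixed $\omega$, \eqref{eqMoments} shows that $X(Z)=\sum_{k\le l}2^{-k}\varepsilon_k\langle u^{(k)},\xi_k\rangle$ has second moment at least $v_l^2/2$ and fourth moment at most $3(2v_l^2)^2+4v_l^4=16v_l^4$. By the Paley-Zygmund inequality, $|X(Z)|\ge v_l/2$ with probability at least $1/256$. Fubini's theorem gives
\[
\Prob(v_l>2u)\le256\sup_{y\in B_F}\Prob(|X(y)|>u).
\]
The right-hand side does not depend on $l$ and tends to zero as $u\to\infty$. So $Y=\{2^{-k}\xi_k\}_k$ belongs to $\ell^2$ a.s. It satisfies $Y[x]=X(Sx)$ a.s.\ for finitely supported $x$, and hence for all $x$ by continuity.
\end{proof}

\begin{rema}
We do not know whether every radonifying operator into $L^1$ or $C[0,1]$ is regularizing. For such operators Theorem \ref{theoMain} applies, but we have no simpler form of its condition.
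\end{rema}

\section{Applications to Sample Paths}\label{secApp}

We now let time run through $[0,1]$. We identify a \cadlag{} function with its restriction to $T=\Q\cap[0,1]$. The following linear spaces of \cadlag{} functions are Borel in $\R^T$:
\begin{itemize}
\item all \cadlag{} functions, and the continuous ones;
\item the functions that are H\"older continuous with some exponent;
\item the functions of finite $p$-variation, for a given $p>0$;
\item the step functions with finitely many jumps;
\item the real analytic functions.
\end{itemize}
The space of everywhere differentiable functions is coanalytic (\cite{Kec}, Section 33).

\begin{coro}\label{coroNuclear}
Let $\Phi$ be a nuclear Fr\'echet space, or a countable strict inductive limit of such spaces. Let $V$ be a coanalytic linear space of \cadlag{} functions, and let $X_t:\Phi\to L^0$, $t\in[0,1]$, be linear and continuous. Assume that each $X(\phi)$ has a version with paths in $V$. Then $X$ has a version $Y$ that is \cadlag{} in the strong dual of $\Phi$, and almost surely $Y[\phi]\in V$ for all $\phi\in\Phi$.

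If $V$ consists of continuous (respectively everywhere differentiable) functions, then $Y$ is continuous (respectively everywhere differentiable) in the strong dual.
\end{coro}
\begin{proof}
Theorem \ref{theoNuclear} and Remark \ref{remLF} give $\{Y_t\}_{t\in T}$. Extend each $Y[\phi]$ to $[0,1]$ by right limits. The extension is a version of $X(\phi)$, because $X(\phi)$ is right-continuous in probability. The space $\Phi$ is barrelled and Montel. So a sequence in $\Phi'$ that converges at every $\phi$ has its limit in $\Phi'$ and converges strongly. We apply this to the one-sided limits of $Y$ and to its difference quotients.
\end{proof}

When the whole unit ball has a mixable image, the representation \eqref{eqRep} also gives regularity in norm. By Theorem \ref{theoType}, this covers every radonifying operator into a separable uniformly convex space.

\begin{coro}\label{coroNorm}
Let $S:E\to F$ be an operator between separable Banach spaces such that $S(B_E)$ is mixable. Let $\{X_t\}_{t\in[0,1]}$ be a cylindrical process on $F$ whose projections have \cadlag{} versions. Then $X\circ S$ has a version $Y$ that is \cadlag{} in the norm of $E'$.

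If these versions of the projections are all continuous, all $\alpha$-H\"older, all of finite $p$-variation, or all everywhere differentiable, then $Y$ has the same property in norm.
\end{coro}
\begin{proof}
Let $(\nu,m)$ mix $S(B_E)$. Fix $\omega$ such that \eqref{eqRep} holds for $K=B_E$ and all $t\in T$, and \eqref{eqFubini} holds for the path space in question. By taking right limits, $Y_t$, $h_t$ and \eqref{eqRep} extend to all $t\in[0,1]$.

Let $A\subseteq F$ be Borel with $\nu(A)\ge1-\frac1{2m}$, and let $x\in B_E$. The set $A^m$ has measure at least $1/2$ under any element of $\Gamma(Sx)$. Integrate \eqref{eqRep} over this set and take the supremum over $x$. For every $p>0$ and all finite linear combinations we obtain
\[
\Big\|\sum_ja_jY_{t_j}(\omega)\Big\|^p\le2m^{p+1}\int_A\Big|\sum_ja_jh_{t_j}(\omega,y)\Big|^p\nu(dy).
\]
Choose $A$ so that the paths $h(\omega,y)$, $y\in A$, are uniformly bounded. Dominated convergence then gives right continuity, left limits and, where assumed, continuity in norm. For the H\"older property and for $p$-variation, choose $A$ so that the corresponding quantity is bounded on $A$. For differentiability at a given $t$, choose $A$ so that the difference quotients at $t$ are bounded on $A$. Those of $Y$ are then Cauchy in norm.
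\end{proof}

Finally, the case $d=2$ of Theorem \ref{theoMain} applies to some properties that are not linear in the path.

\begin{coro}
Let $\Phi$ be a nuclear Fr\'echet space, let $Y$ be a continuous $\Phi'$-valued process on $[0,1]$, and let $\{\tau_n\}$ be deterministic partitions of $[0,1]$. Put $\delta_{u,v}^tY=Y_{v\wedge t}-Y_{u\wedge t}$ and
\[
Q^n_t(\phi)=\sum_{[u,v]\in\tau_n}\big(\delta^t_{u,v}Y[\phi]\big)^2,\qquad I^n_t(\phi,\psi)=\sum_{[u,v]\in\tau_n}Y_u[\phi]\;\delta^t_{u,v}Y[\psi].
\]
If $Q^n(\phi)$ converges uniformly a.s.\ for each $\phi$, then a.s.\ it converges uniformly for all $\phi$. The same holds for $I^n(\phi,\psi)$ and pairs $(\phi,\psi)$.
\end{coro}
\begin{proof}
The family $\{I^n_t\}$, indexed by $(n,t)\in\N\times T$, is a cylindrical process of order $2$ and is its own version. Apply Theorem \ref{theoNuclear}, taking for $V$ the Borel space of arrays that are Cauchy in $n$ uniformly in $t$. For $Q^n$, apply the same argument to $\frac14(Q^n(\phi+\psi)-Q^n(\phi-\psi))$.
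\end{proof}

\end{document}
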